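# Exact High-Rate Capacity of the Doubly Dirty Multiple Access Channel with a Cooperation Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user Gaussian multiple access channel in which each transmitter knows one of two strong interferences, and transmitter 2 has a finite-capacity link to transmitter 1. A nested lattice scheme achieves an explicit sum rate $R^*$. We prove that the capacity region is exactly $R_1+R_2\le R^*$ whenever $R^*\ge30$ bits, for all transmit powers and link capacities. At every rate, the sum capacity exceeds $R^*$ by at most $4\cdot2^{-R^*}$ bits. Hence the known outer bound is loose by up to half a bit, even at arbitrarily high rates. With interactive links in both directions, the same scheme is within $\log(1+\sqrt{\mathsf{SNR}_2/\mathsf{SNR}_1})+4\cdot2^{-R^*}$ bits of capacity.

## I. Introduction

A transmitter that knows an interference in advance can precode against it at no cost [1]. This fails when the knowledge is split between two transmitters, because their two cancellations must fit together at the receiver. A link between the transmitters should help, and the basic question is exactly how much.

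We consider the doubly dirty multiple access channel (MAC)
$$y=x_1+x_2+s_1+s_2+z,\qquad z\sim\mathcal N(0,N_o).$$
The interferences $s_i\sim\mathcal N(0,Q_i)$ are independent and white, and $s_i$ is known non-causally to transmitter $i$ only. The average power constraints are $P_1>0$ and $P_2\ge0$, in either order. Put $\mathsf{SNR}_i=P_i/N_o$. Before a block of $n$ channel uses, Tx2 may send $nC_{21}$ bits to Tx1 and Tx1 may send $nC_{12}$ bits to Tx2, in any number of rounds. All terminals may share a random seed. An outer bound holds *under strong interference* if it holds up to a term that vanishes as $Q_1,Q_2\to\infty$.

Philosof, Zamir, Erez and Khisti [2] treated the channel without links under strong interference. Their lattice strategies meet the single-user bound for unbalanced powers and are within $0.167$ bit of it otherwise. Wang [3] added the links and arbitrary interference powers, and found the capacity region to within $3$ and $1.5$ bits for the two users. He also treated $K$ users without links [4]. For $C_{12}=0$ and strong interference, his outer bound, applied to each user, gives
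$$R_1+R_2\le\min\{\mathcal C(\mathsf{SNR}_1),\ C_{21}+\mathcal C(\mathsf{SNR}_2)\}.\tag{1}$$
Sharper converses are known when only one interference is present [5]. We know of no published improvement of (1).

### Main Contribution

We determine the capacity region with one link, under strong interference, for all parameters at which the rate is high. When $\mathsf{SNR}_2=0$, for example, the sum capacity $C$ satisfies
$$2^{-2C}=2^{-2C_{21}}+2^{-2\mathcal C(\mathsf{SNR}_1)}.$$
This is half a bit below (1) when the two terms are equal, however large they are. We also give an outer bound that is valid at all rates and extends to two interactive links.

Strong interference makes the channel behave like a channel on a torus. There the entropy power inequality fails, because sums can wrap around. Moreover, given the link message, user 2's signal can have an essentially arbitrary law. We show that the power constraint of user 1 alone restores the sharp Euclidean inequality.

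The proof follows the product of entropy power and Fisher information along the heat flow, a quantity studied in [7], [8], [14]. It uses the dimensional evolution variational inequality of [13] and the continuity estimate behind [12]. Near-equality in Stam's inequality is known to force a Gaussian-mixture structure [15], and Claim A.2 below is a statement of this kind suited to sums. Other entropy power inequalities on compact groups appear in [16], [17]. The latter also stops the heat flow at a finite time.

### Notations

We write $\mathcal C(x)=\frac12\log(1+x)$, $(x)_+=\max\{x,0\}$ and $\kappa=2^{-2C_{21}}$. Logarithms are to base 2 in Sections I–III. In the appendices they are natural and rates are in nats.

## II. With One Cooperation Link

Here $C_{12}=0$. Define
$$v=\min_{L>0}\frac{N_o+(\sqrt L-\sqrt{P_1})_+^2+(\sqrt{\kappa L}-\sqrt{P_2})_+^2}{L},\qquad R^*=\tfrac12\log\frac1v.\tag{2}$$
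Call the channel *balanced* if
$$\sqrt{\kappa\,\mathsf{SNR}_1\mathsf{SNR}_2}<1+\mathsf{SNR}_2\quad\text{and}\quad\sqrt{\mathsf{SNR}_1\mathsf{SNR}_2/\kappa}<1+\mathsf{SNR}_1.$$
Appendix B shows that a balanced channel has
$$R^*=\frac12\log\frac{1+\mathsf{SNR}_1+\mathsf{SNR}_2}{1+\kappa+(\sqrt{\kappa\,\mathsf{SNR}_1}-\sqrt{\mathsf{SNR}_2})^2},\tag{3}$$
and that otherwise $R^*$ equals the right side of (1).

### A. Main Result

**Lemma II.1 (Outer Bound).** Under strong interference, every achievable pair satisfies $R_1+R_2\le R^*+4\cdot2^{-R^*}$. If $R^*\ge30$, it satisfies $R_1+R_2\le R^*$.

*Proof.* See Appendix A. ∎

**Lemma II.2 (Achievable Rate).** For all $Q_1,Q_2$, every nonnegative pair with $R_1+R_2<R^*$ is achievable.

*Proof.* See Section II-B. ∎

**Theorem II.3 (Capacity Region).** Under strong interference, if $R^*\ge30$ or the channel is not balanced, the capacity region is
$$\{(R_1,R_2)\ge0:\ R_1+R_2\le R^*\}.$$
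In all cases the sum capacity exceeds $R^*$ by at most $\min\{\frac12,\,4\cdot2^{-R^*}\}$ bits.

*Proof.* Combine the two lemmas with (1) and Appendix B. ∎

### B. Achievability

We modify the scheme of [2] so that Tx2 forwards a coset index. Let $L$ attain (2) and fix $L'\in(\kappa L,L)$. By [6, Thm. 2], there are nested lattices $\Lambda_1\subset\Lambda_2$ of dimension $k\to\infty$ such that:

- their second moments $\sigma_1^2,\sigma_2^2$ tend to $L,L'$;
- their normalized second moments tend to $1/(2\pi e)$;
- $\frac1k\log|\Lambda_2/\Lambda_1|\to\frac12\log(L/L')<C_{21}$.

If $C_{21}=0$, take $\Lambda_2=\Lambda_1$ and $L'=L$.

*Encoding.* Let $\mathbf c_1,\mathbf c_2\in\mathbb R^k/\Lambda_1$ be the users' code symbols. Let $\mathbf d_i$ be independent dithers, uniform on the Voronoi cells of $\Lambda_i$. Tx2 computes
$$\mathbf e_2=[\mathbf s_2-\mathbf c_2+\mathbf d_2]\bmod\Lambda_2,\qquad \mathbf t_{21}=[\mathbf s_2-\mathbf c_2+\mathbf d_2-\mathbf e_2]\bmod\Lambda_1,$$
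and sends $\mathbf t_{21}\in\Lambda_2/\Lambda_1$ over the link. Tx1 computes
$$\mathbf e_1=[\mathbf s_1-\mathbf c_1+\mathbf t_{21}-\mathbf d_2+\mathbf d_1]\bmod\Lambda_1 .$$
Transmitter $i$ sends $\mathbf x_i=-a_i\mathbf e_i$, where $a_i=\min\{1,\sqrt{P_i}/\sigma_i\}$. Because of the dithers, $\mathbf e_1,\mathbf e_2$ are independent, uniform on their cells, and independent of the symbols and interferences. The power constraints therefore hold.

*Decoding.* Modulo $\Lambda_1$,
$$\mathbf y+\mathbf d_1\equiv\mathbf c_1+\mathbf c_2+(1-a_1)\mathbf e_1+(1-a_2)\mathbf e_2+\mathbf z .$$
This is a memoryless modulo-additive MAC whose noise has second moment $\sigma^2=N_o+\sum_i(\sigma_i-\sqrt{P_i})_+^2$. With uniform inputs it supports every pair with
$$R_1+R_2<\tfrac1k\log\mathrm{vol}(\Lambda_1)-\tfrac12\log(2\pi e\sigma^2).$$
Letting $k\to\infty$ and $L'\downarrow\kappa L$ proves Lemma II.2.

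## III. With Both Cooperation Links

Now $C_{12}$ is arbitrary. Let $\tilde R$ be the rate (2) with $P_1$ replaced by $\tilde P=(\sqrt{P_1}+\sqrt{P_2})^2$.

### A. Main Result

**Lemma III.1 (Outer Bound).** For every $C_{12}$ and $Q_1$, every achievable pair satisfies $R_1+R_2\le\tilde R+4\cdot2^{-\tilde R}$, up to a term that vanishes as $Q_2\to\infty$.

*Proof.* See Appendix A-E. ∎

**Theorem III.2 (Gap to Optimality).** As $Q_2\to\infty$, the scheme of Section II-B is within
$$\log\big(1+\sqrt{\mathsf{SNR}_2/\mathsf{SNR}_1}\big)+4\cdot2^{-R^*}$$
bits of the sum capacity.

*Proof.* Combine Lemmas II.2 and III.1 with Appendix B. ∎

So the reverse link is asymptotically useless when the rate is high and $P_2\ll P_1$, and it does not recover the half bit.

**Remark III.3.** We have not found the exact capacity in three cases: balanced channels with $R^*<30$, finite interference powers, and two links. The constant 30 is not optimized. Some threshold is necessary, since time sharing improves on $R^*$ at low rates [2].

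## Appendix A. Converse Proofs

### A. Preliminaries

Random vectors lie in $\mathbb R^n$ and have finite second moments. Densities, entropies and independence are conditional on a side variable $\omega$. We use the normalizations
$$h(V)=\tfrac1nh(V|\omega),\quad\langle U,V\rangle=\tfrac1n\mathrm E[U\cdot V],\quad|V|^2=\langle V,V\rangle,\quad\operatorname{tr}M=\tfrac1n\mathrm E\operatorname{Tr}M.$$
The symbol $Z_t$ denotes a fresh $\mathcal N(0,tI)$ vector. Call $V$ *smooth* if it has such a summand with $t>0$. If $V$ is smooth with conditional density $p$, put
$$\psi_V=-\nabla\log p(V),\qquad\mathsf H_V=-\nabla^2\log p(V),\qquad J(V)=|\psi_V|^2=\operatorname{tr}\mathsf H_V .$$
Both $\psi_V$ and $\mathsf H_V$ have finite moments of all orders, being polynomials in conditional moments of the Gaussian summand. This justifies the integrations by parts below.

For $\theta_1,\theta_2>0$ with sum 1, let $H_\theta=-\sum_i\theta_i\log\theta_i$. We use five standard facts.

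**(F1)** [7], [9], [11]. We have $\frac{d}{dt}h(V+Z_t)=\frac12J$ and $\frac{d}{dt}J=-\operatorname{tr}\mathsf H^2$, with $J$ and $\mathsf H$ evaluated at $V+Z_t$. Also $J(V+Z_t)\le1/t$ and $J(V)\ge|V|^{-2}$. For any pair $(V,U)$, $\frac{d}{da}h(V+aU+Z_t)=\langle U,\psi\rangle$, where $\psi$ is the score of the sum. Consequently
$$|h(V+Z_t)-h(V'+Z_t)|\le|V-V'|/\sqrt t .$$

**(F2)** [7], [10]. For independent smooth $A,B$, we have $\mathrm E[\psi_A|A+B,\omega]=\psi_{A+B}$ and
$$\frac1{J(A+B)}\ge\frac1{J(A)}+\frac1{J(B)},\qquad h(A+B)\ge\theta_1h(A)+\theta_2h(B)+\tfrac12H_\theta .$$

**(F3)** For independent $A,B$, the difference $h(A+B+Z_t)-h(A+Z_t)$ is nonincreasing in $t$, by data processing.

**(F4)** For any pair $(S,X)$, we have $h(S+X+Z_t)\ge h(S)-\frac12\log(1+|X|^2/t)$. Indeed, with $Y=S+X+Z_t$,
$$h(S)-h(Y)=h(S|Y)-h(Y|S)\le h(X+Z_t)-h(Z_t).$$

**(F5)** If $S$ is Gaussian and independent of $\omega$, then for all $t>0$,
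$$\int_0^t\big(e^{h(S)-h(S+X+Z_r)}-1\big)\,dr\le|X|^2 .$$
To see this, use the inequality $\mathrm{EVI}_{0,n}$ of [13, Thm. 3.17]. With unnormalized entropies and $\mu_t=\mu*\mathcal N(0,tI)$, it states that
$$\tfrac{d}{dt}W_2^2(\mu_t,\nu)\le n\big(1-e^{(h(\nu)-h(\mu_t))/n}\big).$$
Integrate it for each $\omega$, then average using Jensen's inequality.

### B. Proof of Lemma II.1: Reduction

If the channel is not balanced, (1) suffices. We may assume $P_2>0$, because capacity and $R^*$ are nondecreasing in $P_2$ and $R^*$ is continuous. Appendix B then provides positive $\theta_i,N_i$ with $\theta_1+\theta_2=1$, $N_1+N_2=N_o$, and
$$1+\frac{P_1}{N_1}=\frac1{\theta_1v},\qquad e^{2C_{21}}\Big(1+\frac{P_2}{N_2}\Big)=\frac1{\theta_2v}.\tag{4}$$
Scale so that $P_1=1$. Then $N_1\ge\theta_1v$.

Take $Q$ large, with $\theta_iQ\le Q_i$. Write interference $i$ as $S_i\sim\mathcal N(0,\theta_iQI)$ plus an independent remainder. Give the remainders to the receiver, which subtracts them. Let $\omega$ consist of both messages, the link message, the seed and the remainders. Splitting the noise, the receiver sees
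$$Y=Y_1+Y_2,\qquad Y_i=S_i+X_i+Z_{N_i}.$$
Given $\omega$, the vectors $Y_1,Y_2$ are independent. Moreover $S_1$ is independent of $\omega$, and $2h(S_2)\ge\log(2\pi e\theta_2Q)-2C_{21}$. Below, $o(1)$ vanishes as $n\to\infty$ and then $Q\to\infty$.

Put $\tau=Q^{2/3}$ and $G_i=h(Y+Z_\tau)-h(Y_i+Z_\tau)$. By (F3),
$$h(Y+Z_t)\ge h(Y_i+Z_t)+G_i\qquad(0\le t\le\tau).\tag{5}$$
By (F2), $h(Y+Z_{2\tau})\ge\sum_i\theta_ih(Y_i+Z_\tau)+\frac12H_\theta$. By (F3) and (F1),
$$h(Y+Z_{2\tau})-h(Y+Z_\tau)\le h(Y_1+Z_{2\tau})-h(Y_1+Z_\tau)\le\frac{\tau}{2\theta_1Q}+\frac{2|Y_1-S_1|}{\sqrt\tau}=o(1).$$
Hence $2\sum_i\theta_iG_i\ge H_\theta-o(1)$. Define
$$\Psi=2\theta_1\big(h(S_1)+G_1\big)+2\theta_2\big(h(Y_2)+G_2\big)-2h(Y).$$
Fano's inequality gives $2(R_1+R_2)\le\log(2\pi eQ)-2h(Y)+o(1)$. Bounding $h(Y_2)$ by (F4) and (4), we obtain
$$2(R_1+R_2)\le\log\frac1v+\Psi-\Psi^*+o(1),\tag{6}$$
where
$$\Psi^*=\theta_1\log\frac1v+\theta_2\log\theta_2=\theta_1\log\Big(1+\frac1{N_1}\Big)-H_\theta .$$
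It remains to compare $\Psi$ with $\Psi^*$.

### C. Proof of Lemma II.1: All Rates

**Claim A.1.** Let $V,V_2$ be smooth, and put $J(t)=J(V+Z_t)$ and $J_2(t)=J(V_2+Z_t)$. Suppose $1/J\ge\theta_1\nu+1/J_2$ for all $t\ge0$, where $\nu>0$. Then there is $s\in[1/J(0),|V|^2]$ such that, with $T=\sqrt s$, the quantity
$$\mathcal B=\theta_1\log\Big(1+\frac1T\Big)+\int_0^T(J-\theta_2J_2)\,dt$$
satisfies both
$$\mathcal B\le\theta_1\log\frac1\nu+\theta_2\log\theta_2+5\theta_1\sqrt\nu\qquad\text{and}\qquad\mathcal B\le2\theta_1\log(1+s^{-1/2}).$$

All claims are proved in Appendix C.

Let $g_i(t)=1/J(Y_i+Z_t)$. By (F2), the claim applies to $(Y,Y_2)$ with any $\nu\le g_1(0)/\theta_1$, and it gives $s\ge g_2(0)$. For large $Q$ we have $T\le|Y|\le\tau$.

Write $2h(Y)=2h(Y+Z_T)-\int_0^TJ$ and apply (5) with weights $\theta_i$. Bound $h(Y_1+Z_T)$ by (F4), and use $2h(Y_2+Z_T)=2h(Y_2)+\int_0^TJ_2$. This gives
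$$\Psi\le\mathcal B.\tag{7}$$
Since $g_1(0)\ge N_1\ge\theta_1v$, we may take $\nu=v$. Then $\Psi-\Psi^*\le5\sqrt v$. By (6), the gap is at most $2.5\sqrt v$ nats, which is less than $4\sqrt v$ bits. This proves the first assertion.

### D. Proof of Lemma II.1: The Exact Bound

Assume $v\le2^{-60}$. We show that $\Psi\le\Psi^*+\epsilon$, where $\epsilon=4/\sqrt\tau$.

With the Hessian evaluated at $Y_i+Z_t$, define
$$d_i=\operatorname{tr}(I-g_i\mathsf H)^2,\qquad m_i(dt)=\frac{d_i}{g_i}\,dt,\qquad\ell_i(t)=2h(Y_i+Z_t)+2G_i-\log g_i(t).$$
By (F1), $g_i'=1+d_i$ and $d\ell_i=-dm_i$. In the variable $\log g_i$, the measure $m_i$ has the continuous density $\varrho_i=d_i/(1+d_i)$. Also define
$$\Phi(t_1,t_2)=2h(Y+Z_{t_1+t_2})-\log\big(g_1(t_1)+g_2(t_2)\big),\qquad\alpha_i=\frac{g_i}{g_1+g_2}.$$
By (F2), along any path on which $t_1$ and $t_2$ are nondecreasing,
$$-d\Phi\ge\alpha_1\,dm_1+\alpha_2\,dm_2.\tag{8}$$

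We need two more claims. The first shows that one user's signal smooths the sum almost like Gaussian noise of variance $g_j$. The second is where user 1's power constraint enters.

**Claim A.2.** Let $\{i,j\}=\{1,2\}$ and $t_1,t_2\le1$. Evaluate $g_i$ at $t_i$, and $g_j,d_j$ at $t_j$. If $g_j\le T\le1$ and $T'=2T+g_j$, then
$$2h(Y+Z_{t_1+t_2+T})-\log(g_1+g_2+T)\ge2h(Y_i+Z_{t_i+T'})+2G_i-\log(g_i+T')-3\Big(\frac{g_j}T\Big)^2d_j-\epsilon .$$

**Claim A.3.** If $g=g_1(t_1)$ and $T'>0$ satisfy $4(g+T')^3\le g^2$, then
$$2h(Y_1+Z_{t_1+T'})-\log(g+T')\ge2h(S_1)-\log\Big(1+\frac1{N_1}\Big)-\log g_1(0)-4\int_0^{t_1}\sqrt{g_1}\,dm_1 .$$

**1) The initial scale.** Put $\beta=2^{-16}\theta_1$ and $g_0=\max\{g_2(0),\,g_1(0)/\beta\}$. Note that $\Psi^*\ge\theta_1(\log\frac1v-1)\ge40\theta_1$.

- If $g_2(0)\ge2^{-40}$, then (7) and the second bound of Claim A.1 give $\Psi\le28\theta_1\le\Psi^*$.
- If $g_1(0)\ge2^{-40}\beta$, then (7) and the first bound, with $\nu=2^{-56}$, give $\Psi\le\Psi^*$.

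So assume $g_0\le2^{-40}$.

**2) A good scale for user 2.** View $m_2$ as a measure in the variable $\log g_2$, and let $M$ be its mass on $[\log g_0,\log g_0+4]$. By the one-sided Hardy–Littlewood maximal inequality, there is $g_*\in[g_0,eg_0]$ with
$$\eta:=\sup_{0<\delta\le3}\frac{m_2([\log g_*,\log g_*+\delta])}{\delta}\le2M .$$
Write $M=M^-+M^+$ for the masses below and above $\log g_*$. Define $t_1^*,t_2^*$ by $g_1(t_1^*)=\beta g_*$ and $g_2(t_2^*)=g_*$, and put $\Phi^*=\Phi(t_1^*,t_2^*)$. By continuity, $\varrho_2(t_2^*)\le\eta$. Also $\sqrt{g_*}\le2^{-19}$.

**3) Moving to the good scale.** Let $D=\sum_i\theta_i\log(\theta_i/\alpha_i)\ge0$, and let $D_0$ be its value at $(0,0)$. Then
$$2h(Y)=\Phi(0,0)+\sum_i\theta_i\log g_i(0)+H_\theta+D_0 .$$
First raise a single time $t_i$ until $g_1=\beta g_0$ and $g_2=g_0$. On this leg $\alpha_i$ increases and $dD=(\alpha_i-\theta_i)\,d\log g_i$. Since $D\ge0$ and $\varrho_i\le1$, we get $D_0\ge\int(\theta_i-\alpha_i)_+dm_i$. Hence
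$$D_0+\int\alpha_i\,dm_i\ge\theta_i\int dm_i$$
on this leg.

Next move to $(t_1^*,t_2^*)$, keeping $g_1=\beta g_2$. On this leg $\alpha_2\ge\theta_2+\theta_1/2$ and $\alpha_1\ge\beta/2\ge4\theta_1\sqrt{g_1}$. On the first leg $4\sqrt{g_1}\le1$. Therefore (8) gives
$$2h(Y)\ge\Phi^*+\sum_i\theta_i\log g_i(0)+H_\theta+\theta_2\int_0^{t_2^*}dm_2+\frac{\theta_1M^-}2+4\theta_1\int_0^{t_1^*}\sqrt{g_1}\,dm_1.\tag{9}$$

**4) Bounding $\Phi^*$ through user 2.** Keep $t_2=t_2^*$, and parametrize $t_1\ge t_1^*$ by $x=g_1/g_*\in[\beta,1]$. Put
$$f(x)=\Phi-\ell_2(t_2^*)+\epsilon,\qquad K(x)=\int_\beta^x\alpha_1\,dm_1,\qquad\text{where }\alpha_1=\frac x{1+x}.$$
We first show that
$$f(x)\ge-x\min\{1,\ d_1/8+121\eta\}.\tag{10}$$
By (5), $f(x)\ge-\log(1+x)\ge-x$. So we may assume $\eta\le1/121$.

Take $T=\sqrt{24x}\,g_*$, so that $T'=2T+g_1\le11\sqrt x\,g_*$. By (F2), $\Phi$ is at least the left side of Claim A.2. That claim, with $j=1$, gives
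$$f(x)\ge-\frac{xd_1}8-\int_0^{T'}\Big(\frac1{g_*+r}-\frac1{g_2(t_2^*+r)}\Big)dr .$$
Let $\delta=\log(g_2(t_2^*+r)/g_*)$. As long as $\delta\le3$, we have $\delta\le\eta\delta+\log(1+r/g_*)$. Since $r\le11g_*$, it follows that $\delta<3$ throughout and that $\delta\le2r/g_*$. Furthermore,
$$g_2(t_2^*+r)-g_*-r=\int g_2\,dm_2\le g_2(t_2^*+r)\,\eta\delta .$$
So the integrand is at most $2\eta r/g_*^2$, and the integral is at most $121x\eta$. This proves (10).

We now remove the pointwise term $d_1$. Put $q=-f/x$, so that $q\le1$. By (8) and (10),
$$\frac{dq}{d\log x}\ge\frac{\varrho_1}2-q,\qquad\min\{q,\tfrac18\}\le\frac{\varrho_1}4+121\eta .$$
Fix $x_0\le\frac12$, let $\zeta=\min\{q(x_0),\frac18\}$, and suppose $\zeta>242\eta$. Wherever $q=\zeta$, its derivative is at least $\zeta-242\eta>0$. Hence $q\ge\zeta$ on $[x_0,1]$, and so $\varrho_1\ge2\zeta$ there.

Let $\varrho_*$ be the minimum of $\varrho_1$ over $x\in[\frac12,1]$. We have shown that $\zeta\le\max\{242\eta,\varrho_*/2\}$. Since $q\le1$, this gives
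$$f(x)\ge-x\Delta\quad\text{for }\beta\le x\le\tfrac12,\qquad\Delta:=2^{11}\eta+4\varrho_* .$$
Set $F=f(\beta)+\beta\Delta\ge0$. Then
$$\Phi^*=\ell_2(t_2^*)+F-\beta\Delta-\epsilon.\tag{11}$$
By (8), $K(x)\le f(\beta)-f(x)\le F+x\Delta$ for $x\le\frac12$.

Consider
$$\mathcal I=\int_\beta^1\sqrt x\,dm_1=\int_\beta^1(1+x)x^{-1/2}\,dK .$$
Integration by parts on $[\beta,\frac12]$ gives $\mathcal I\le2F/\sqrt\beta+3\Delta+3K(1)$. Directly, $\mathcal I\le3K(1)/\sqrt\beta$. Average these two bounds with weights $\theta_2,\theta_1$, and use $\sqrt{g_*}\le2^{-19}$ and $\theta_1/\sqrt\beta\le2^8$. We obtain
$$4\theta_1\sqrt{g_*}\,\mathcal I\le\theta_2F+\tfrac12\theta_1K(1)+2^{-15}\theta_1\Delta.\tag{12}$$

**5) Bounding $\Phi^*$ through user 1.** Let $t_1$ be the time at which $x=1$. By (8), $\Phi^*\ge K(1)+\Phi(t_1,t_2^*)$.

Put $T=220g_0$. Let $\tilde g(r)$ equal $g_2(t_2^*+r)$ until it reaches $e^4g_0$, and continue it with slope 1 afterwards. Then
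$$\tilde g(r)\le g_2(t_2^*+r),\qquad\tilde g(T)\le g_*+T+55g_0M^+ .$$
By (F2), adding $Z_T$ to $Y+Z_{t_1+t_2^*}$ raises $2h$ by at most
$$\int_0^T\frac{dr}{g_*+\tilde g(r)}\le\log\frac{g_*+\tilde g(T)}{2g_*}-\frac{M^+}2\le\log\frac{2g_*+T}{2g_*}-\frac{M^+}4 .$$
Note that $g_*/T\le1/80$. There are two cases.

- If $\eta\le\frac12$, then $d_2(t_2^*)\le2\eta$. Apply Claim A.2 with $j=2$ and $T'=2T+g_*$. Its error term is at most $\eta/40$.
- If $\eta>\frac12$, apply (5) instead and put $T'=T$. The loss is at most $g_*/T\le\eta/40$.

In both cases,
$$\Phi(t_1,t_2^*)\ge2h(Y_1+Z_{t_1+T'})+2G_1-\log(g_*+T')+\frac{M^+}4-\frac\eta{40}-\epsilon .$$
Since $g_*+T'\le446g_0$ and $g_0\le2^{-40}$, Claim A.3 applies. It yields
$$\Phi^*\ge2h(S_1)+2G_1-\log\Big(1+\frac1{N_1}\Big)-\log g_1(0)-4\int_0^{t_1}\sqrt{g_1}\,dm_1+K(1)+\frac{M^+}4-\frac\eta{40}-\epsilon.\tag{13}$$

**6) Conclusion.** In (9), write $\Phi^*=\theta_2\Phi^*+\theta_1\Phi^*$ and insert (11) and (13). Use the identity
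$$\ell_2(t_2^*)+\int_0^{t_2^*}dm_2+\log g_2(0)=2h(Y_2)+2G_2 .$$
Together with (12), this gives
$$
\begin{aligned}
\Psi^*-\Psi+\epsilon&\ge\theta_2F+\theta_1K(1)+\frac{\theta_1M}4-\beta\Delta-\frac{\theta_1\eta}{40}-4\theta_1\sqrt{g_*}\,\mathcal I\\
&\ge\theta_1\Big(\frac{K(1)}2-12\cdot2^{-16}\varrho_*\Big)+\theta_1\Big(\frac M4-\frac{3\eta}{32}-\frac\eta{40}\Big).
\end{aligned}
$$
The first bracket is nonnegative because $K(1)\ge\varrho_*\log\frac43$. The second is nonnegative because $\eta\le2M$. With (6), this proves Lemma II.1. ∎

### E. Proof of Lemma III.1

Use the parameters of the channel with $\tilde P$ in place of $P_1$, and write $\tilde v$ for its value of $v$. If that channel is not balanced, $\tilde R$ equals $\mathcal C(\tilde P/N_o)$ or $C_{21}+\mathcal C(\mathsf{SNR}_2)$. Both are outer bounds as $Q_2\to\infty$ [3, Lemma III.1]. Otherwise assume $P_2>0$ as before, take $\theta_i,N_i$ from (4), and scale so that $\tilde P=1$.

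Let $S_1,S_2$ be the full interferences and put $S=S_1+S_2$. Let $h_0$ denote normalized entropy given the messages and the seed. Let $\omega$ consist of the messages, the seed, $S_1$ and the whole conference. Then $X_1$ is a function of $\omega$, and $h(S_2)\ge h_0(S_2)-C_{21}$.

Put $Y_2=S_2+X_2+Z_{N_2}$ and $V=Y_2+Z_{N_1}$, so that the output is $Y=S_1+X_1+V$. Put $\tau=Q_2^{2/3}$. For $T\le\tau$,
$$
\begin{aligned}
h_0(Y+Z_T)&\ge h_0(S)-\tfrac12\log(1+1/T),\\
h_0(Y+Z_T)&\ge h(Y_2+Z_T)+h_0(S)-h_0(S_2)-o(1),\\
h_0(Y+Z_T)-h_0(Y)&\le\tfrac12\int_0^TJ(V+Z_t)\,dt .
\end{aligned}
$$
The first line is (F4), because $|X_1+X_2|\le1$. For the second, conditioning on $\omega$ lowers the entropy by at least $h_0(Y+Z_\tau)-h_0(Y+Z_\tau|S_1)$, by data processing. By (F1), this is at least $h_0(S)-h_0(S_2)-o(1)$. The third holds because conditioning increases Fisher information.

Combine the first two lines with weights $\theta_1,\theta_2$. Apply Claim A.1 to $(V,Y_2)$ with $\nu=\tilde v$, and bound $h(Y_2)$ by (F4) and (4). Fano's inequality then gives
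$$2(R_1+R_2)\le2h_0(S)-2h_0(Y)+o(1)\le\mathcal B+\theta_2\log\frac1{\theta_2\tilde v}+o(1)\le\log\frac1{\tilde v}+5\sqrt{\tilde v}+o(1).\qquad∎$$

## Appendix B. Gap Analysis

With $b=L^{-1/2}$, the function minimized in (2) is $N_ob^2+u_1^2+\kappa u_2^2$, where
$$u_1=(1-b\sqrt{P_1})_+,\qquad u_2=(1-b\sqrt{P_2/\kappa})_+ .$$
It is strictly convex and decreasing at $b=0$. At its minimizer,
$$N_ob^2=u_1(1-u_1)+\kappa u_2(1-u_2),\qquad v=u_1+\kappa u_2 .$$
If $u_2=0$, this gives $v=1/(1+\mathsf{SNR}_1)$. If $u_1=0$, it gives $v=\kappa/(1+\mathsf{SNR}_2)$. In both cases $R^*$ is one of the terms in (1). It is the smaller one, since $R^*$ is achievable.

Both $u_i$ are positive exactly when the channel is balanced. In that case $b=(\sqrt{P_1}+\sqrt{\kappa P_2})/(N_o+P_1+P_2)$, which gives (3). When also $P_2>0$, the choices
$$\theta_1=\frac{u_1}v,\quad\theta_2=\frac{\kappa u_2}v,\quad N_1=Lu_1(1-u_1),\quad N_2=\kappa Lu_2(1-u_2)$$
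satisfy (4).

Since $N_i\le N_o$, equation (4) implies
$$v\le\frac1{1+\mathsf{SNR}_1}+\frac\kappa{1+\mathsf{SNR}_2},$$
and this extends to $P_2=0$ by continuity. So $R^*$ is within half a bit of (1).

Finally, let $\tilde L$ attain $\tilde v$. Taking $L=\tilde LP_1/\tilde P$ in (2) gives $v\le\tilde v\tilde P/P_1$, and clearly $\tilde v\le v$. Hence $R^*\le\tilde R\le R^*+\log(1+\sqrt{P_2/P_1})$, as Theorem III.2 requires.

## Appendix C. Proofs of the Claims

### A. Proof of Claim A.1

Put $N=\theta_1\nu$. The hypothesis gives
$$J-\theta_2J_2\le\varphi(J):=J-\frac{\theta_2J}{1-NJ}.$$
The function $\varphi$ is concave on $[0,1/N)$. Let $J^*$ be its maximizer. Let $t_0$ be the first time at which $J\le J^*$, and put $s=1/J(t_0)-t_0$.

By (F1), $1/J(t)-t$ is nondecreasing and at most $|V|^2$. So $s\in[1/J(0),|V|^2]$, and $1/(s+t)$ lies between $J(t)$ and $J^*$ for every $t$. Hence $\varphi(J(t))\le\varphi(1/(s+t))$. Integrating up to $T=\sqrt s$ gives
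$$\mathcal B\le2\theta_1\log(1+s^{-1/2})+\theta_2\log(1-\theta_1w),\qquad w=\frac\nu{s(1+\sqrt s)}.$$
This proves the second bound.

For the first, use $\theta_2\log(1-\theta_1w)\le\theta_2\log\theta_2+\theta_1(1-w)$. It then suffices to show that
$$2\log(1+s^{-1/2})+\log\nu+1-w\le5\sqrt\nu .$$
If $s\le e\nu$, the left side equals $3\log(1+\sqrt s)+(\log w+1-w)$, which is at most $3\sqrt{e\nu}$. If $s>e\nu$, it is at most $2\log(1+\sqrt{e\nu})$. Since $3\sqrt e<5$, the claim follows. ∎

### B. Proof of Claim A.2

Write $A=Y_i+Z_{t_i}$, $B=Y_j+Z_{t_j}$, $g=g_j$ and $d=d_j$. Put
$$W=g\psi_B,\qquad\mathsf M=I-g\mathsf H_B,$$
so that $|W|^2=g$, $\operatorname{tr}\mathsf M=0$ and $\operatorname{tr}\mathsf M^2=d$.

We gradually replace $W$ by Gaussian noise. For $\sigma\in[0,1]$, put $a=1-\sigma$ and
$$U=A+B-\sigma W+Z_t,\qquad t=T(1+\sigma)+(1-a^2)g,\qquad\gamma=g_i+t+a^2g=g_i+g+T(1+\sigma).$$
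Let $\psi,\mathsf H,J$ refer to $U$. Put $\bar{\mathsf H}=\mathrm E[\mathsf H|B,\omega]$ and $c=\operatorname{tr}(\bar{\mathsf H}\mathsf M)$. Integration by parts in $B$ gives
$$\langle W,\psi\rangle=g\operatorname{tr}\big(\bar{\mathsf H}(I-\sigma g\mathsf H_B)\big)=g(aJ+\sigma c).$$
By (F1),
$$\frac{d}{d\sigma}\big(2h(U)-\log\gamma\big)=-2g\sigma c-\frac T\gamma(1-\gamma J).\tag{14}$$

The vectors $W$, $\psi_A$ and $\bar{\mathsf H}Z_t$ are mutually orthogonal. By (F2), $\langle\psi_A,\psi\rangle=J$. By Gaussian integration by parts,
$$\langle\bar{\mathsf H}Z_t,\psi\rangle=t\operatorname{tr}\bar{\mathsf H}^2=|\bar{\mathsf H}Z_t|^2 .$$
Since $\operatorname{tr}\bar{\mathsf H}=J$ and $\operatorname{tr}\mathsf M=0$, Cauchy–Schwarz gives $\operatorname{tr}\bar{\mathsf H}^2\ge J^2+c^2/d$. (If $d=0$, then $c=0$ and the last term is omitted.) Bessel's inequality now yields
$$J\ge g(aJ+\sigma c)^2+g_iJ^2+t\Big(J^2+\frac{c^2}d\Big),$$
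and hence
$$1-\gamma J\ge2ga\sigma c+\frac{tc^2}{dJ}.$$

By (F2), $J\le1/(g_i+t)$. As $g\le T\le t$, this gives $\gamma J\le2$. Also $aT\le\gamma$. So the derivative in (14) is at most
$$4g\sigma|c|-\frac{T^2c^2}{2d}\le8\sigma^2\Big(\frac gT\Big)^2d .$$
Its integral over $[0,1]$ is at most $3(g/T)^2d$.

At $\sigma=0$, the quantity $2h(U)-\log\gamma$ is the left side of the claim. At $\sigma=1$, we have $\gamma=g_i+T'$ and $U=A+B'+Z_{T'}$, where $B'=B-W$. The vector $B'$ is independent of $A$, and $|B'-Y_j|\le\sqrt{t_j}+\sqrt g\le2$. By (F3) and (F1),
$$h(A+B'+Z_{T'})-h(A+Z_{T'})\ge h(Y_i+B'+Z_\tau)-h(Y_i+Z_\tau)\ge G_i-\frac2{\sqrt\tau}.\qquad∎$$

### C. Proof of Claim A.3

For $t>-N_1$, put
$$p(t)=\exp\big(2h(S_1+X_1+Z_{N_1+t})-2h(S_1)\big),\qquad L(t)=\frac1{p'(t)}=\frac{g_1(t)}{p(t)}.$$
Then $d\log L=dm_1$. So $L$ is nondecreasing and $p$ is concave. Also $p(t)\to\infty$. Define
$$t'=t_1+T',\qquad\bar L=\frac{g+T'}{p(t')},\qquad\sigma_0^2=g_1(0)-N_1\ge0,\qquad\mu=\int_0^{t_1}\sqrt{g_1}\,dm_1 .$$
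It suffices to show that
$$\sqrt{\bar L}\le(1+\sigma_0)(1+2\mu).\tag{15}$$
Indeed, $(1+\sigma_0)^2\le(1+1/N_1)\,g_1(0)$ by Cauchy–Schwarz, and $2\log(1+2\mu)\le4\mu$.

Let $k=g/(g+T')$. If $p(t')>k^2/4$, the hypothesis gives $\bar L\le1$, and (15) holds. So assume $p(t')\le k^2/4$. By concavity,
$$\frac k{L(t_1)}+\frac{1-k}{L(t')}\le\frac1{\bar L}\le\frac1{L(t_1)}.$$
On $[t_1,t']$ we have $(1-\sqrt p)^2\ge1-k$. Therefore
$$0\le\bar L-L(t_1)\le(1-k)\big(L(t')-L(t_1)\big)\le\int_{t_1}^{t'}(1-\sqrt p)^2\,dL.\tag{16}$$

Choose $t''\ge t'$ with $p(t'')=1$. By (F5),
$$1\ge\int_{-N_1}^{t''}(p^{-1/2}-1)\,dt .$$
On $(-N_1,0]$, use the tangent bound $p(t)\le(g_1(0)+t)/L(0)$. On $[0,t'']$, use the identity
$$(p^{-1/2}-1)\,dt=(1-\sqrt p)^2\,dL-d\big[L(1-\sqrt p)^2\big].$$
Together they give
$$1\ge\big(\sqrt{L(0)}-\sigma_0\big)^2+\int_0^{t'}(1-\sqrt p)^2\,dL .$$
On $[0,t_1]$ we have $(1-\sqrt p)^2dL\ge dL-2\sqrt{g_1L}\,dm_1$ and $L\le\bar L$. With (16), we obtain
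$$1\ge\big(\sqrt{\bar L}-\sigma_0\big)^2-2\mu\sqrt{\bar L}.$$
Solving this quadratic inequality gives
$$\sqrt{\bar L}\le\sigma_0+\mu+\sqrt{1+\mu^2+2\sigma_0\mu}\le(1+\sigma_0)(1+2\mu),$$
which is (15). ∎
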